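\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ic}{\mathbin{\square}}
\numberwithin{equation}{section}

\begin{document}

\title[Global approximation in infinite dimensions]{Global approximation of convex functions in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra proved that convex functions on $\R^n$ are uniform limits of real analytic convex functions, and asked whether uniform approximation by $C^2$ convex functions is possible on the separable Hilbert space. We show that it is not: the $L_1$ norm, regarded as a function on $L_2[0,1]$, is at infinite distance from every twice Fr\'echet differentiable convex function. We then solve the problem, for every order of smoothness, in all separable Banach spaces not containing $c_0$, and in particular in all separable reflexive spaces. Approximation of class $C^2$ is possible exactly when the space has an equivalent $C^2$ norm and does not contain $\ell_2$; so it is possible on $\ell_p$ for $2<p<\infty$. Approximation of class $C^3$ is possible only in finite dimensions. The same classification holds for unbounded convex bodies.
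\end{abstract}

\maketitle

\section{Introduction and main results}

A convex function on $\R^n$ is easily smoothed on a bounded set by convolution. Smoothing it with a small error on its whole domain is harder, because patching local approximations by a partition of unity destroys convexity. Azagra \cite{A1,A2} overcame this with a gluing method based on smooth maxima, and proved that every convex function on an open convex subset of $\R^n$ is a uniform limit of real analytic convex functions. Our subject is how much of this theorem survives in infinite dimensions.

All Banach spaces below are real, subspaces are closed, and derivatives are taken in the Fr\'echet sense. We say that $X$ \emph{contains} $Y$ if $Y$ is isomorphic to a subspace of $X$. The \emph{distance} between two functions on $X$ is $\sup_X|f-g|$.

\begin{definition}
A Banach space $X$ \emph{admits global $C^k$ approximation} if for every open convex set $U\subseteq X$, every continuous convex $f:U\to\R$ and every $\varepsilon>0$ there is a convex function $g\in C^k(U)$ with $f-\varepsilon\le g\le f$ on $U$.
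\end{definition}

For $k=1$ the situation is understood. Azagra and Mudarra \cite{AM} showed that a separable space admits global $C^1$ approximation if and only if its dual is separable. Approximation on bounded sets is understood too. By the work of Deville, Fonf and H\'ajek \cite{DFH1,DFH2} and of H\'ajek and Talponen \cite{HT}, if a separable space has one equivalent $C^k$ norm, then all its equivalent norms, and all convex functions that are bounded on bounded sets, have $C^k$ convex approximations on bounded sets. On $\ell_2$ the approximating norms can even be taken real analytic.

These results cannot be fed into the gluing method, which needs approximations that remain below $f$ on the \emph{whole} space. The operations that do respect this constraint stop just short of $C^2$. On a Hilbert space, inf convolution with a multiple of $\|\cdot\|^2$ gives a Lipschitz gradient, and a further convolution with a suitable measure gives a second derivative, but only in the G\^ateaux sense \cite{FWZ}. Nemirovskii and Semenov \cite{NS} and Vanderwerff \cite{V} showed that \emph{uniformly} continuous second derivatives are out of reach, already on a ball. In view of \cite{DFH1}, their obstruction says nothing about the class $C^2$.

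Azagra asked in \cite{A1,A2} whether every convex function on the separable Hilbert space which is bounded on bounded sets is a uniform limit of $C^2$ convex functions. The question was extended in \cite[Open Problems 1.4 and 1.5]{AM} to Banach spaces with an equivalent $C^k$ norm. We know of no earlier answer. Our first result settles it for Hilbert space.

\begin{theorem}\label{hilbert}
Let $H=L_2[0,1]$ and $f(x)=\int_0^1|x(s)|\,ds$. Let $g:H\to\R$ be convex and twice differentiable at every point, and assume that $g-f$ is bounded above. Then for every $R>0$,
$$
\inf\{g(x)\,:\,|x|=R \text{ a.e.}\}\le g(0).
$$
In particular, the $1$-Lipschitz convex function $f$ is at infinite distance from every $C^2$ convex function on $H$.
\end{theorem}

Taking $R=1$, we see that a $C^2$ convex minorant of $f$ approximates $f$ on the unit ball no better than the zero function does. So both problems of \cite{AM} have negative answers.

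One might now expect the same failure in every reflexive space of infinite dimension. This is not so. At order two, Hilbert space turns out to be the only obstruction.

\begin{theorem}\label{order two}
Let $X$ be a separable Banach space which does not contain $c_0$. The following are equivalent.
\begin{enumerate}
\item $X$ admits global $C^2$ approximation.
\item Every continuous seminorm on $X$ is at finite distance from a $C^2$ convex function.
\item $X$ has an equivalent $C^2$ norm and does not contain $\ell_2$.
\end{enumerate}
\end{theorem}

Beyond order two nothing is left, however smooth the norm may be.

\begin{theorem}\label{higher order}
Let $X$ be an infinite-dimensional Banach space, not necessarily separable, which does not contain $c_0$. Then there is a continuous seminorm on $X$ which is at infinite distance from every convex function with locally H\"older second derivative.
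\end{theorem}

Thus, among the spaces not containing $c_0$, the theorem of \cite{A1} characterizes finite dimension, and so does its weak version with $C^3$ in place of real analytic. For the classical spaces we obtain the following.

\begin{corollary}\label{classical}
Let $1\le p<\infty$. The space $\ell_p$ admits global $C^2$ approximation if and only if $p>2$. In that case one cannot require the second derivatives to be locally uniformly continuous, not even when $p$ is an even integer. No space $L_p[0,1]$ admits global $C^2$ approximation.
\end{corollary}

For spaces that contain $c_0$ we obtain necessary conditions, but not a characterization.

\begin{corollary}\label{general}
Let $X$ be any Banach space, and let $Y$ be an infinite-dimensional quotient of a subspace of $X$. If $X$ admits global $C^2$ approximation, then $Y$ has an equivalent $C^2$ norm and is not isomorphic to $\ell_2$. If $X$ admits global $C^3$ approximation, then $Y$ contains $c_0$.
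\end{corollary}

Example \ref{polyhedral} shows that the assumption on $c_0$ cannot be removed from Theorem \ref{order two}. Separability is needed in our proof of that theorem only for the implication $(3)\Rightarrow(1)$.

The negative results rest on a rigidity which is absent on bounded sets: a convex function at finite distance from a seminorm is Lipschitz with respect to that seminorm. In Section 2 this forces second derivatives to be small in many directions. In Section 3 it shows that global approximation passes to quotients, and in Section 5 we use quotients to produce bad geometry inside a smooth space. The positive result is proved in Section 4. There an infinite inf convolution gives a function whose second differences are, locally and up to an arbitrarily small error, dominated by a compact quadratic form. For such functions, convolution with a measure produces a norm continuous second derivative. The Appendix deals with convex bodies.

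Throughout we write $B_X$ for the closed unit ball, and
$$
\Delta_h^2F(x)=F(x+h)+F(x-h)-2F(x).
$$
A \emph{positive form} is a function $Q(h)=b(h,h)\geq0$, where $b$ is a bounded symmetric bilinear form.

\section{The Hilbert case}

\begin{lemma}\label{rigidity}
Let $p$ be a seminorm on $X$, and let $g:X\to\R$ be convex with $g\le p+C$. Then $|g(x)-g(y)|\le p(x-y)$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
For $t\geq1$, convexity gives
$$
g(x+h)-g(x)\le\frac{g(x+th)-g(x)}{t}\le p(h)+\frac{p(x)+C-g(x)}{t}.
$$
Let $t\to\infty$.
\end{proof}

The next proof starts from the observation behind the classical fact that non-quadratic integral functionals are not twice differentiable on $L_2$: the function $t\mathbf 1_S$ is small in $L_2$ when the measure $|S|$ is small, however large the fixed number $t$ is.

\begin{proof}[Proof of Theorem \ref{hilbert}]
By Lemma \ref{rigidity}, $|g(x)-g(y)|\le\|x-y\|_1$. Fix $R>0$. We first claim that, for every $x\in H$,
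\begin{equation}\label{flat}
\Delta^2_{R\mathbf 1_S}\,g(x)=o(|S|)\qquad\text{as } |S|\to0 .
\end{equation}
Indeed, for fixed $t>0$ we have $\|t\mathbf 1_S\|_2^2=t^2|S|$, so Taylor's formula gives
$$
\Delta^2_{t\mathbf 1_S}\,g(x)=t^2D^2g(x)(\mathbf 1_S,\mathbf 1_S)+o(|S|).
$$
The left side is at most $2t|S|$. Comparing this formula for $t$ and for $R$, we get
$$
0\le\Delta^2_{R\mathbf 1_S}\,g(x)=\frac{R^2}{t^2}\,\Delta^2_{t\mathbf 1_S}\,g(x)+o(|S|)\le\frac{2R^2}{t}|S|+o(|S|).
$$
Since $t$ is arbitrary, \eqref{flat} follows.

Let $\mathcal X\subset H$ be the set of functions with values in $\{-R,0,R\}$. It is a complete metric space for the $L_1$ distance. Given $\eta>0$, the function $\Theta(x)=g(x)-2\eta\|x\|_1$ is continuous and bounded on $\mathcal X$. By Ekeland's variational principle \cite{E} there is $x\in\mathcal X$ such that
$$
\Theta(x)\le\Theta(0),\qquad \Theta(y)\geq\Theta(x)-\eta\|y-x\|_1\quad\text{for all }y\in\mathcal X .
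$$
If $S$ is a measurable subset of $\{x=0\}$, then $x\pm R\mathbf 1_S\in\mathcal X$, and the second inequality gives $g(x\pm R\mathbf 1_S)-g(x)\geq\eta R|S|$. Hence $\Delta^2_{R\mathbf 1_S}\,g(x)\geq2\eta R|S|$. By \eqref{flat}, the set $\{x=0\}$ must be null.

So $|x|=R$ a.e., and the first inequality says that $g(x)\le g(0)+2\eta R$. Since $\eta$ is arbitrary, this proves the first assertion. As $f(x)=R$ whenever $|x|=R$ a.e., we get $\sup_H(f-g)\geq R-g(0)$ for every $R$, which proves the second.
\end{proof}

\section{Why the problem passes to subspaces and quotients}

Let $C^{2,u}$ be the class of $C^2$ functions whose second derivative is uniformly continuous on some neighborhood of each point. Let $C^{2,H}$ be the class of those whose second derivative is H\"older on some neighborhood of each point; the exponent may depend on the point. Thus $C^3\subseteq C^{2,H}\subseteq C^{2,u}\subseteq C^2$.

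\begin{definition}
Let $\mathcal S$ be one of the classes $C^2$, $C^{2,u}$, $C^{2,H}$. We say that $X$ has \emph{property $(\mathcal S)$} if every continuous seminorm on $X$ is at finite distance from a convex function of class $\mathcal S$.
\end{definition}

This property is clearly invariant under isomorphisms.

\begin{proposition}\label{heredity}
If $X$ has property $(\mathcal S)$, then so do all its subspaces and quotients, and $X$ has an equivalent $C^2$ norm.
\end{proposition}

\begin{proof}
A seminorm $p\le L\|\cdot\|$ on a subspace $Y$ extends to the continuous seminorm $x\mapsto\inf_{y\in Y}\{p(y)+L\|x-y\|\}$ on $X$. Approximate the extension and restrict to $Y$.

Now let $\pi:X\to Y=X/Z$ be a quotient map, and let $p$ be a continuous seminorm on $Y$. Take a convex $g$ of class $\mathcal S$ at finite distance from $p\circ\pi$. By Lemma \ref{rigidity}, $g$ is constant on the cosets of $Z$. So $g=\widetilde g\circ\pi$, where $\widetilde g$ is convex and at finite distance from $p$.

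The forms $Dg(x)$ and $D^2g(x)$ depend only on $y=\pi x$, and vanish when one of their arguments lies in $Z$. They therefore induce a linear form $A_1(y)$ and a bilinear form $A_2(y)$ on $Y$, and this identification of forms is isometric. Every $k\in Y$ equals $\pi h$ for some $h$ with $\|h\|\le2\|k\|$. Lifting increments in this way gives
\begin{align*}
\widetilde g(y+k)-\widetilde g(y)-A_1(y)k&=o(\|k\|),\\
\|A_1(y+k)-A_1(y)-A_2(y)(k,\cdot)\|&=o(\|k\|),
\end{align*}
and shows that $A_2$ is continuous. It also shows that if $D^2g$ has modulus of continuity $\omega(t)$ near $x$, then $A_2$ has modulus $\omega(2t)$ near $\pi x$. Hence $\widetilde g$ is of class $\mathcal S$.

Finally, let $g$ be a $C^2$ convex function at finite distance from the norm, and put $g_1(x)=g(x)+g(-x)$. The set $\{g_1\le g_1(0)+1\}$ is a bounded symmetric convex neighborhood of $0$, and $Dg_1(x)x\geq1$ on its boundary. By the implicit function theorem, its Minkowski functional is of class $C^2$ away from the origin.
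\end{proof}

Since $\ell_2$ is isomorphic to $L_2[0,1]$, Theorem \ref{hilbert} and Proposition \ref{heredity} prove the implication $(2)\Rightarrow(3)$ of Theorem \ref{order two}. The implication $(1)\Rightarrow(2)$ is trivial.

The absence of $c_0$ will be used only through the following theorem of Fabian, Whitfield and Zizler \cite{FWZ}; see also \cite[Chapter V]{DGZ}.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $X$ be a separable Banach space which does not contain $c_0$. If $X$ has a bump function with locally Lipschitz derivative, in particular if it has an equivalent $C^2$ norm, then $X$ has an equivalent norm $|\cdot|$ whose derivative is Lipschitz on the unit sphere.}
\medskip

In this situation $q=|\cdot|^2$ has a Lipschitz derivative on $X$, so there is $\kappa>0$ such that
\begin{equation}\label{two smooth}
\Delta^2_hq(x)\le\kappa\|h\|^2\qquad\text{for all }x,h\in X.
\end{equation}
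Moreover $|\cdot|$ is uniformly smooth, so $X$ is superreflexive. In particular $X$ is reflexive, has an equivalent uniformly convex norm, and has finite cotype \cite[Chapter IV]{DGZ}.

\section{Convex approximations of class $C^2$}

In this section we prove $(3)\Rightarrow(1)$ in Theorem \ref{order two}. By \cite{A1} we may assume that $X$ is infinite-dimensional. So $X$ is separable, contains neither $c_0$ nor $\ell_2$, and its norm $\|\cdot\|$ is of class $C^2$ away from $0$. We fix $q=|\cdot|^2$ and $\kappa$ as in \eqref{two smooth}.

The absence of $\ell_2$ enters through the following standard lemma.

\begin{lemma}\label{compact forms}
For every positive form $Q$ on $X$, the ball $B_X$ is totally bounded for the seminorm $\sqrt Q$.
\end{lemma}

\begin{proof}
Write $Q(h)=\|Th\|^2$, where $T$ is a bounded operator from $X$ into a Hilbert space. Suppose that $T$ is not compact. By reflexivity there is a weakly null sequence $(x_n)$ in $B_X$ with $\inf_n\|Tx_n\|>0$. Passing to a subsequence, we may assume that $(Tx_n)$ is equivalent to an orthonormal sequence.

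The map $Dq$ is continuous and homogeneous of degree one, and $(x_n)$ tends to $0$ uniformly on compact subsets of $X^*$. So, after passing to a further subsequence,
$$
|Dq(x)x_n|\le2^{-n}|x|\qquad\text{for }x\in\operatorname{span}\{x_1,\dots,x_{n-1}\}.
$$
Let $\sum a_i^2\le1$ and $s_n=\sum_{i\le n}a_ix_i$. By convexity and \eqref{two smooth},
$$
q(s_n)\le q(s_{n-1})+2^{-n}|s_{n-1}|+\kappa a_n^2 .
$$
Thus $M=\max_{n\le N}|s_n|$ satisfies $M^2\le M+\kappa$ for every $N$. So $(x_n)$ has an upper $\ell_2$ estimate. Applying $T$ gives a lower one, and $X$ contains $\ell_2$, a contradiction.
\end{proof}

\begin{definition}
For $\eta>0$, let $\mathcal K_\eta$ be the class of continuous convex functions $F:X\to\R$ with the following property. For every $x_0\in X$ there are $\delta>0$ and a positive form $Q$ such that
\begin{equation}\label{K}
\Delta^2_hF(x)\le Q(h)+\eta\|h\|^2\qquad\text{whenever }\|x-x_0\|<\delta,\ \|h\|<\delta .
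\end{equation}
\end{definition}

We will approximate by functions that lie in every $\mathcal K_\eta$, using the inf convolution
$$
(F\ic N)(x)=\inf_{z\in X}\{F(x-z)+N(z)\}.
$$
To transfer \eqref{K} from $N$ to $F\ic N$, we need the minimizer to depend continuously on $x$. A $C^2$ norm need not be convex enough for this, so we add a small uniformly convex term, at the price of the error $\eta$. We call a convex function $N$ \emph{uniformly convex on bounded sets} if $h_j\to0$ whenever $(x_j)$ and $(h_j)$ are bounded and $\Delta^2_{h_j}N(x_j)\to0$.

\begin{lemma}\label{kernel}
Given $L,\eta,\tau>0$, there is $N\in\mathcal K_\eta$, uniformly convex on bounded sets, such that $N(0)=0$ and $N(z)\geq(L+1)\|z\|-\tau$ for all $z$.
\end{lemma}

\begin{proof}
We begin with a form of Asplund's averaging, as in \cite{FWZ}. Let $V$ be the square of an equivalent uniformly convex norm; it is uniformly convex on bounded sets. The functions $V_m=V\ic(mq)$ are convex, satisfy $0\le V_m\le V$, and converge to $V$ uniformly on bounded sets. From
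$$
V_m(x\pm h)\le V(x-z)+mq(z\pm h)
$$
and \eqref{two smooth} we get $\Delta^2_hV_m(x)\le m\kappa\|h\|^2$. Hence $W=\sum_{m\geq1}2^{-m}V_m$ is convex and nonnegative, $W(0)=0$, and $\Delta^2_hW(x)\le2\kappa\|h\|^2$.

Suppose that $\Delta^2_{h_j}W(x_j)\to0$ along bounded sequences. Then the same holds for each $V_m$, and therefore for $V$, so $h_j\to0$. Thus $W$ is uniformly convex on bounded sets.

Choose $c>0$ with $(t-1)_+^3\geq(L+1)t-c$ for all $t\geq0$, and put $s=\tau/c$. The function $\Phi(z)=s\,(\|z\|/s-1)_+^3$ is convex and of class $C^2$, it vanishes near $0$, and $\Phi(z)\geq(L+1)\|z\|-\tau$. By continuity of its second derivative, $\Phi\in\mathcal K_{\eta/2}$, with $Q(h)=D^2\Phi(x_0)(h,h)$. We can therefore take $N=\Phi+\frac{\eta}{4\kappa}W$.
\end{proof}

\begin{lemma}\label{one step}
Let $N$ be as in Lemma \ref{kernel}, and let $F:X\to\R$ be convex and $L$-Lipschitz. Then $F\ic N$ is convex and $L$-Lipschitz, $F-\tau\le F\ic N\le F$, and $F\ic N\in\mathcal K_\eta$.
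\end{lemma}

\begin{proof}
Put $\psi_x(z)=F(x-z)+N(z)$. Then $\psi_x(0)=F(x)$ and $\psi_x(z)\geq F(x)+\|z\|-\tau$. This gives the two inequalities; convexity and the Lipschitz bound are clear. By reflexivity, $\psi_x$ attains its minimum at some point $z(x)$, and $\|z(x)\|\le\tau$.

Let $z=z(x)$, $z'=z(x')$ and $m=(z+z')/2$. Since $|\psi_x-\psi_{x'}|\le L\|x-x'\|$, we have $\psi_x(z')\le\psi_x(z)+2L\|x-x'\|$. Also $\psi_x(m)\geq\psi_x(z)$. As $F$ is convex,
$$
\Delta^2_{(z-z')/2}N(m)\le\psi_x(z)+\psi_x(z')-2\psi_x(m)\le2L\|x-x'\| .
$$
By uniform convexity on bounded sets, $x\mapsto z(x)$ is continuous. Finally, $(F\ic N)(x\pm h)\le F(x-z(x))+N(z(x)\pm h)$, so that
$$
\Delta^2_h(F\ic N)(x)\le\Delta^2_hN(z(x)).
$$
Hence \eqref{K} for $N$ at $z(x_0)$ implies \eqref{K} for $F\ic N$ at $x_0$.
\end{proof}

The error $\eta$ is now removed by using infinitely many kernels at once.

\begin{proposition}\label{all eta}
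For every $L$-Lipschitz convex $f:X\to\R$ and every $\varepsilon>0$ there is an $L$-Lipschitz convex function $G\in\bigcap_{\eta>0}\mathcal K_\eta$ with $f-\varepsilon\le G\le f$.
\end{proposition}

\begin{proof}
Let $N_j$ be given by Lemma \ref{kernel} with $\eta=1/j$ and $\tau=2^{-j}\varepsilon$. By Lemma \ref{one step}, the functions $f\ic N_1\ic\cdots\ic N_m$ converge uniformly to an $L$-Lipschitz convex function $G$ with $f-\varepsilon\le G\le f$.

Fix $j$. If the factor $N_j$ is omitted, the resulting sequence again converges uniformly, to an $L$-Lipschitz convex function $F_j$. Inf convolution is commutative and associative, and $F\mapsto F\ic N_j$ does not increase distances. Therefore $G=F_j\ic N_j$, and $G\in\mathcal K_{1/j}$ by Lemma \ref{one step}.
\end{proof}

The last step uses the infinite convolution of \cite{FWZ}, which in general yields only second G\^ateaux derivatives. Compact domination has recently been used by Wang \cite[Lemma 2.3]{W} to pass from a G\^ateaux to a Fr\'echet second order expansion at a single point. Here the domination is locally uniform, and it gives continuity of the second derivative everywhere.

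\begin{proposition}\label{mollify}
Let $G\in\bigcap_{\eta>0}\mathcal K_\eta$ be $L$-Lipschitz, and let $\varepsilon>0$. Then there is a $C^2$ convex function $g$ on $X$ with $|g-G|\le L\varepsilon$.
\end{proposition}

\begin{proof}
Let $(e_i)$ be a linearly independent sequence of unit vectors whose span $E$ is dense in $X$. Let $(\xi_i)$ be independent random variables with values in $[-1,1]$ and a common $C^\infty$ density on $\R$. The random vector $\xi=\varepsilon\sum_{i\geq1}2^{-i}\xi_ie_i$ takes its values in a compact set $\Lambda\subset\varepsilon B_X$. Define
$$
g(x)=\E\,G(x+\xi).
$$
Then $g$ is convex and $L$-Lipschitz, and $|g-G|\le L\varepsilon$.

\emph{Step 1: $g\in\mathcal K_\eta$ for every $\eta$.} Given $x_0$, cover $x_0+\Lambda$ by finitely many open balls $B(y_l,\delta_l/2)$, where $G$ satisfies \eqref{K} at $y_l$ with radius $\delta_l$ and form $Q_l$. Taking expectations, we see that $g$ satisfies \eqref{K} at $x_0$ with $\delta=\min_l\delta_l/2$ and $Q=\sum_lQ_l$.

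\emph{Step 2: derivatives along $E$.} Fix $m$, and let $G_m(x)=\E\,G(x+\varepsilon\sum_{i>m}2^{-i}\xi_ie_i)$. There is $\rho_m\in C_c^\infty(\R^m)$ such that
$$
g\Big(x+\sum_{i\le m}t_ie_i\Big)=\int_{\R^m}G_m\Big(x+\sum_{i\le m}s_ie_i\Big)\rho_m(s-t)\,ds .
$$
Hence for $h,k\in E$ the derivatives $a_x(h)=\partial_hg(x)$ and $b_x(h,k)=\partial_h\partial_kg(x)$ exist and are continuous in $x$. Moreover $a_x$ is linear, $b_x$ is bilinear and symmetric, and $|a_x(h)|\le L\|h\|$. Given $x_0$ and $\eta$, Step 1 provides $\delta$ and $Q$ such that
\begin{equation}\label{domination}
0\le b_x(h,h)\le Q(h)+\eta\|h\|^2\qquad\text{if }\|x-x_0\|<\delta .
\end{equation}
So $a_x$ and $b_x$ extend to bounded forms on $X$, and \eqref{domination} holds for all $h\in X$.

\emph{Step 3: $x\mapsto b_x$ is norm continuous.} Consider the seminorms $\sigma_x(h)=b_x(h,h)^{1/2}$. Fix $x_0$ and $\eta$, and take $\delta$ and $Q$ as in \eqref{domination}. By Lemma \ref{compact forms} there are $h_1,\dots,h_n\in E\cap B_X$ such that every $h\in B_X$ satisfies $Q(h-h_l)\le\eta$ for some $l$. For this $l$, \eqref{domination} gives $\sigma_x(h-h_l)\le\sqrt{5\eta}$ whenever $\|x-x_0\|<\delta$. For such $x$,
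$$
\sup_{h\in B_X}|\sigma_x(h)-\sigma_{x_0}(h)|\le2\sqrt{5\eta}+\max_{l\le n}|\sigma_x(h_l)-\sigma_{x_0}(h_l)| .
$$
The last term tends to $0$ as $x\to x_0$, by Step 2. Since $\eta$ is arbitrary, $\sigma_x\to\sigma_{x_0}$ uniformly on $B_X$. By polarization, $\|b_x-b_{x_0}\|\to0$.

\emph{Step 4: conclusion.} For $h,k\in E$ we have
$$
a_{x+h}(k)-a_x(k)=\int_0^1b_{x+th}(h,k)\,dt,\qquad g(x+h)-g(x)=\int_0^1a_{x+th}(h)\,dt .
$$
By continuity, the first identity extends to all $h\in X$, and then to all $k\in X$. So $x\mapsto a_x$ is a $C^1$ map into $X^*$, with derivative $b_x$. The second identity now extends to all $h\in X$, and shows that $Dg(x)=a_x$. Hence $g$ is of class $C^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{order two}]
By Propositions \ref{all eta} and \ref{mollify}, every Lipschitz convex function on $X$ is a uniform limit of $C^2$ convex functions. The gluing theorem \cite[Theorem 1.2]{AM} states that, in any Banach space with this property, every continuous convex function on an open convex set $U$ is a uniform limit on $U$ of $C^2$ convex functions. Subtracting a small constant gives approximation from below.
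\end{proof}

\section{Approximations of higher order}

Recall that $E$ has \emph{cotype $r$ with constant $C$} if
$$
\sum_{i\le n}\|u_i\|^r\le C^r\,\E\Big\|\sum_{i\le n}\epsilon_iu_i\Big\|^r
$$
for all finite families in $E$, where the $\epsilon_i$ are independent random signs. For $r\geq2$, the space $\ell_r$ has cotype $r$ with constant $1$. The next lemma adapts to convex functions the arguments of Deville \cite{D} relating smoothness to cotype.

\begin{lemma}\label{cotype}
Let $Y$ be reflexive, and let $g\in C^{2,u}$ be a convex function on $Y$ at finite distance from the norm. Then there are $\rho,\beta>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$ such that the following holds. If $r\geq2$, $C\geq1$, $n\in\N$ and $t=C\rho n^{-1/r}$ satisfy
\begin{equation}\label{condition}
t\le\rho,\qquad nt^2\omega(t)<\beta,
\end{equation}
then there is $\lambda<\infty$ such that every subspace of $Y$ having cotype $r$ with constant $C$ is $\lambda$-isomorphic to a Hilbert space. If $g\in C^{2,H}$, one can take for $\omega(t)$ a multiple of $t^\alpha$, for some $\alpha>0$.
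\end{lemma}

\begin{proof}
The space $Y$ is reflexive and $g$ grows linearly. So Stegall's variational principle \cite[Section 5]{P} gives $\ell\in Y^*$ such that $g-\ell$ has a strong minimum at some point $x_0$; that is, every minimizing sequence converges to $x_0$. Put $\psi(h)=g(x_0+h)-g(x_0)-\ell(h)$.

Choose $\rho>0$ such that $D^2\psi$ is uniformly continuous on $2\rho B_Y$, with modulus $\omega$. If $g\in C^{2,H}$, choose $\rho$ so that $\omega$ is a H\"older modulus. Define
$$
\beta=\tfrac12\inf\{\psi(h):\|h\|\geq\rho\}>0 .
$$
There is $M>0$ such that, for $\|y\|<\rho$, the positive form
$$
Q_y(u)=(D\psi(y)u)^2+D^2\psi(y)(u,u)
$$
is at most $M\|u\|^2$. Given $r,C,n,t$ as in \eqref{condition}, choose $\delta>0$ with $n(t\sqrt\delta+t^2\delta)<\beta$. By Taylor's formula, if $\|y\|<\rho$, $\|u\|=1$ and $Q_y(u)\le\delta$, then
\begin{equation}\label{increment}
\psi(y\pm tu)\le\psi(y)+t\sqrt\delta+t^2\delta+t^2\omega(t)<\psi(y)+\frac{2\beta}{n}.
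\end{equation}

Put $\lambda=1+(2^nM/\delta)^{1/2}$. Suppose that a subspace $E$ has cotype $r$ with constant $C$ and is not $\lambda$-isomorphic to a Hilbert space. Then for every positive form $Q\le2^nM\|\cdot\|^2$ there is a unit vector $u\in E$ with $Q(u)\le\delta$; otherwise $\sqrt Q$ would be a $\lambda$-equivalent Hilbert norm on $E$.

We choose unit vectors $u_1,\dots,u_n\in E$ successively. Given $u_1,\dots,u_k$ with $0\le k<n$, let $Q$ be the sum of the forms $Q_y$ over those points $y=t\sum_{i\le k}\pm u_i$ which satisfy $\|y\|<\rho$. Take $u_{k+1}$ with $Q(u_{k+1})\le\delta$.

By the cotype inequality, there are signs such that the points $y_k=t\sum_{i\le k}\epsilon_iu_i$ satisfy $\|y_n\|\geq tn^{1/r}/C=\rho$. Let $k$ be the first index with $\|y_k\|\geq\rho$. Applying \eqref{increment} at $y_0=0,y_1,\dots,y_{k-1}$ gives $\psi(y_k)<2\beta$, contrary to the definition of $\beta$.
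\end{proof}

The lemma says nothing against $\ell_4$, whose norm is very smooth. The point is that it must also apply to all the quotients of $\ell_4$. Let
$$
q_X=\inf\{r\geq2: X\text{ has cotype }r\}.
$$

\begin{lemma}\label{quotient}
Suppose that $2<q_X<\infty$. Then some quotient $Y$ of a subspace of $X$ contains a $16$-isomorphic copy of $\ell_r^m$ for every $m\in\N$ and every rational $r\in(2,q_X)$.
\end{lemma}

\begin{proof}
Write $p=q_X$, and enumerate the pairs $(r,m)$ as $(r_j,m_j)$. The conjugate exponents satisfy $1<p'<r_j'<2$, so $\ell_{r_j'}$ embeds isometrically into $L_{p'}$ by means of stable random variables \cite[Section 6.4]{AK}. Hence $\ell_{r_j'}^{m_j}$ is $2$-isomorphic to a subspace of $\ell_{p'}^{N_j}$ for some $N_j$. By duality, $\ell_{r_j}^{m_j}$ is $2$-isomorphic to a quotient of $\ell_p^{N_j}$.

The Maurey--Pisier theorem \cite{MP} says that an infinite-dimensional space with cotype index $p$ contains almost isometric copies of all the spaces $\ell_p^N$. It applies to every subspace of finite codimension in $X$. Mazur's construction of basic sequences therefore yields subspaces $F_j\subset X$, each $2$-isomorphic to $\ell_p^{N_j}$, which form a finite-dimensional decomposition of their closed span $X_0$, with partial sum projections of norm at most $2$. The coordinate projections $P_j:X_0\to F_j$ have norm at most $4$.

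Choose $Z_j\subset F_j$ such that $F_j/Z_j$ is $4$-isomorphic to $\ell_{r_j}^{m_j}$. Let $Z$ be the closed span of the $Z_j$, and put $Y=X_0/Z$. For $x\in F_j$ and $z\in Z$ we have $P_jz\in Z_j$ and $\|x-P_jz\|\le4\|x-z\|$. So
$$
\operatorname{dist}(x,Z)\le\operatorname{dist}(x,Z_j)\le4\operatorname{dist}(x,Z),
$$
and $F_j/Z_j$ is $4$-isomorphic to a subspace of $Y$.
\end{proof}

\begin{proposition}\label{no more}
Let $X$ be a separable infinite-dimensional Banach space which does not contain $c_0$. Then $X$ fails property $(C^{2,H})$. If $q_X>2$, it even fails property $(C^{2,u})$.
\end{proposition}

\begin{proof}
If $X$ has either property, then it is superreflexive, by Proposition \ref{heredity} and Theorem A. So we may assume that $X$ is reflexive and $q_X<\infty$.

Suppose first that $q_X>2$ and that $X$ has property $(C^{2,u})$. The space $Y$ of Lemma \ref{quotient} is reflexive, and it has property $(C^{2,u})$ by Proposition \ref{heredity}. Let $\rho,\beta,\omega$ be given for $Y$ by Lemma \ref{cotype}, and put $C=16$. Fix $n$ so large that
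$$
Cn^{-1/3}\le1,\qquad 2C^2\rho^2\,\omega(C\rho n^{-1/3})<\beta .
$$
Then choose a rational $r$ with $2<r<\min\{3,q_X\}$ and $n^{1-2/r}\le2$. For $t=C\rho n^{-1/r}$ we have $t\le C\rho n^{-1/3}$ and $nt^2\le2C^2\rho^2$, so \eqref{condition} holds. The copies of $\ell_r^m$ in $Y$ have cotype $r$ with constant $C$. Thus they are all $\lambda$-isomorphic to Hilbert spaces, with $\lambda$ independent of $m$. This is impossible, because the Banach--Mazur distance from $\ell_r^m$ to $\ell_2^m$ is $m^{1/2-1/r}$.

Suppose now that $q_X=2$ and that $X$ has property $(C^{2,H})$. Apply Lemma \ref{cotype} to $Y=X$, with $\omega(t)$ a multiple of $t^\alpha$. Fix $r\in(2,2+\alpha)$. Then $X$ has cotype $r$ with some constant $C$, and \eqref{condition} holds for large $n$, since $n^{1-(2+\alpha)/r}\to0$. Hence $X$ is isomorphic to a Hilbert space, and so to $L_2[0,1]$. This contradicts Theorem \ref{hilbert}.
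\end{proof}

\begin{proof}[Proof of Theorem \ref{higher order}]
By Proposition \ref{no more}, every separable infinite-dimensional subspace of $X$ fails property $(C^{2,H})$. By Proposition \ref{heredity}, so does $X$.
\end{proof}

\section{The corollaries and a counterexample}

\begin{proof}[Proof of Corollary \ref{general}]
Global $C^2$ approximation implies property $(C^2)$, and global $C^3$ approximation implies property $(C^{2,H})$. Both properties pass to $Y$ by Proposition \ref{heredity}, which also provides the $C^2$ norm. Now apply Theorems \ref{hilbert} and \ref{higher order}, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
For $2<p<\infty$, the norm of $\ell_p$ is of class $C^2$ \cite[Section V.1]{DGZ}, and $\ell_p$ contains neither $c_0$ nor $\ell_2$. So Theorem \ref{order two} applies. Since $q_{\ell_p}=p>2$, Proposition \ref{no more} gives the assertion on uniform continuity.

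For $p<2$, the space $\ell_p$ does not have type $2$, so no equivalent norm on it satisfies \eqref{two smooth}. By Theorem A it has no equivalent $C^2$ norm. The remaining spaces, $\ell_2$ and $L_p[0,1]$, contain $\ell_2$. In all these cases Corollary \ref{general} applies.
\end{proof}

In the presence of $c_0$, condition (3) of Theorem \ref{order two} is no longer sufficient, since $\ell_2$ may be hidden in a quotient.

\begin{example}\label{polyhedral}
There is a separable Banach space which does not contain $\ell_2$, on which every equivalent norm can be approximated by real analytic norms, and which does not admit global $C^2$ approximation.
\end{example}

\begin{proof}
Gasparis \cite{G} constructed a separable, isomorphically polyhedral space $E_2$ which has $\ell_2$ as a quotient, and all of whose infinite-dimensional subspaces contain $c_0$. In particular $E_2$ does not contain $\ell_2$. By \cite{DFH2}, every equivalent norm on a separable polyhedral space can be approximated by real analytic norms. By Corollary \ref{general}, $E_2$ does not admit global $C^2$ approximation.
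\end{proof}

\section{Appendix: unbounded convex bodies}

A \emph{convex body} is a closed convex set with nonempty interior. It is of class $C^k$ if its boundary is a $C^k$ hypersurface. In $\R^n$, every convex body, bounded or not, is a limit of real analytic ones in the Hausdorff distance; see the Appendix of \cite{A1}. In infinite dimensions, bodies obey the same classification as functions.

\begin{corollary}
Let $X$ be an infinite-dimensional Banach space which does not contain $c_0$.
\begin{enumerate}
\item If $X$ is separable, then every convex body in $X$ is a Hausdorff limit of $C^2$ convex bodies if and only if $X$ has an equivalent $C^2$ norm and does not contain $\ell_2$.
\item Some convex body in $X$ is at infinite Hausdorff distance from every $C^3$ convex body.
\end{enumerate}
\end{corollary}

\begin{proof}
For sufficiency in (1) we argue as in \cite{A1}. Given a convex body $K$ and $\varepsilon>0$, put $f=\operatorname{dist}(\cdot,K)$. Theorem \ref{order two} provides a $C^2$ convex function $g$ with $f-2\varepsilon\le g\le f-\varepsilon$. As $\inf g<0$, the value $0$ is regular for $g$. So $D=\{g\le0\}$ is a $C^2$ convex body, and $K\subset D\subset\{f\le2\varepsilon\}$.

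For the negative assertions, write $X=X_1\oplus\R$. If $X$ fails the condition in (1), then so does the hyperplane $X_1$. By Theorems \ref{order two} and \ref{higher order}, there is a continuous seminorm $p$ on $X_1$ at infinite distance from all $C^k$ convex functions, where $k=2$ in (1) and $k=3$ in (2). Let
$$
K=\{(x,t)\in X_1\oplus\R:t\geq p(x)\},
$$
and suppose that a $C^k$ convex body $D$ is at finite Hausdorff distance from $K$.

Given $z\in D$ and $v\in K$, choose points $w_s\in D$, for $s\geq1$, at bounded distance from $sv$. Then $z+(w_s-z)/s$ belongs to $D$ and tends to $z+v$ as $s\to\infty$. Hence $D+K\subset D$. Since $D$ also lies within a bounded distance of $K$, it is the epigraph of a convex function $g:X_1\to\R$ at finite distance from $p$. By Lemma \ref{rigidity}, $g$ is Lipschitz, so $\partial D$ has no vertical tangent hyperplane. The implicit function theorem shows that $g$ is of class $C^k$, a contradiction.
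\end{proof}

In particular, the cone $\{(x,t): t\geq\int_0^1|x|\}$ in the Hilbert space $L_2[0,1]\oplus\R$ is at infinite Hausdorff distance from every $C^2$ convex body.

\end{document}
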